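\documentclass[reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\epsilon}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\wS}{\widetilde{S}}

\newtheorem{theorem}{Theorem}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{remk}{Remark}
\newtheorem*{deff}{Definition}

\begin{document}

\title{On the normalising and permuting graphs of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group. Two nontrivial elements $x$ and $y$ are adjacent in the normalising graph of $G$ if one of $\la x\ra$, $\la y\ra$ normalises the other, and in the permuting graph if $\la x\ra\la y\ra$ is a subgroup. Rajkumar and Devi asked when the permuting graph is connected and how large its diameter can be. Farrell and Parker answered both questions, for both graphs, when $G$ is soluble. We answer them for all finite groups. If $G$ is insoluble, then both graphs are connected with diameter at most $6$, unless $G={\rm L}_2(3^f)$ with $f\geqs 3$ odd, in which case both are disconnected. We also show that there are simple groups whose normalising graph has diameter exactly $6$. The same classification and upper bound hold for the metacyclic and supersoluble graphs.
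\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $G$ be a finite group and let $G^{\#}$ be its set of nontrivial elements. The practice of measuring distances in $G$ along chains of commuting elements goes back to Brauer and Fowler \cite{BF}. If $Z(G)=1$, then each component of the commuting graph has diameter at most $10$, by a theorem of Morgan and Parker \cite{MP}. However, this graph is often disconnected, as happens for every sporadic simple group. At the other extreme, Burness, Lucchini and Nemmi \cite{BLN} join two elements when they generate a soluble subgroup. For insoluble $G$, they prove that the resulting graph on the complement of the soluble radical $R(G)$ is always connected, with diameter at most $5$.

This paper concerns two intermediate adjacency relations, both of which are much closer to commutativity than to solubility.

\begin{deff}
The \emph{normalising graph} $\Gamma(G)$ has vertex set $G^{\#}$, and distinct vertices $x,y$ are adjacent if $x\in N_G(\la y\ra)$ or $y\in N_G(\la x\ra)$. The \emph{permuting graph} $\Psi(G)$ has the same vertices, and distinct vertices $x,y$ are adjacent if $\la x\ra\la y\ra=\la y\ra\la x\ra$.
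\end{deff}

Every edge of $\Gamma(G)$ is an edge of $\Psi(G)$. Rajkumar and Devi posed the problem of deciding when $\Psi(G)$ is connected and bounding its diameter (this is their Problem 4.1; see the introduction to \cite{FP}). Farrell and Parker, who introduced $\Gamma(G)$, solved it for soluble groups. By \cite[Theorem 1]{FP}, if $G$ is soluble then either $\Gamma(G)$ is connected with diameter at most $6$, or $G$ is one of the Frobenius groups in Corollary \ref{c:main}(i) below, $\Gamma(G)$ is disconnected and its components have diameter at most $2$. They also give a soluble group for which both graphs have diameter $6$. A directed version of $\Gamma(G)$ has since been studied in \cite{DGM}, mainly for soluble groups and direct products.

Our main theorem deals with the insoluble groups.

\begin{theorem}\label{t:main}
Let $G$ be a finite insoluble group. Then one of the following holds:
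\begin{itemize}
\item[{\rm (i)}] $\Gamma(G)$ is connected and $\diam\Gamma(G)\leqs 6$.
\item[{\rm (ii)}] $G\cong{\rm L}_2(3^f)$ with $f\geqs 3$ odd. Here $U^{\#}$ is a component of $\Gamma(G)$ for each Sylow $3$-subgroup $U$, and the other vertices form one component, of diameter at most $4$.
\end{itemize}
\end{theorem}

Together with \cite{FP}, this solves the problem of Rajkumar and Devi for all finite groups.

\begin{corol}\label{c:main}
Let $G$ be a nontrivial finite group. Then $\Gamma(G)$ and $\Psi(G)$ have the same components, and each component has diameter at most $6$ in both graphs. The graphs are disconnected if and only if either
\begin{itemize}
\item[{\rm (i)}] $G$ is a soluble Frobenius group with kernel $K$ and complement $L$, and $r\not\equiv 1\pmod{s}$ for all prime divisors $r$ of $|K|$ and $s$ of $|L|$; or
\item[{\rm (ii)}] $G\cong{\rm L}_2(3^f)$ with $f\geqs 3$ odd.
\end{itemize}
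\end{corol}

The example in \cite{FP} shows that the bound in Corollary \ref{c:main} is sharp for both graphs. Our next result shows that the bound in Theorem \ref{t:main} is also sharp, even for simple groups.

\begin{theorem}\label{t:sharp}
Let $p>1000$ be a prime such that $2p+1$ is prime. Then $\diam\Gamma(A_{2p+1})=6$. In particular, $\diam\Gamma(A_{2027})=6$.
\end{theorem}

\begin{remk}
For insoluble groups, two results in this direction were already available. If the commuting graph on $G^{\#}$ is connected, then \cite{MP} gives $\diam\Gamma(G)\leqs 10$. Secondly, it is shown in \cite[Section 7]{BLN} that the metacyclic graph, which contains $\Gamma(G)$, is connected for every non-abelian simple group other than those in Theorem \ref{t:main}(ii). No bound on its diameter is given there. We obtain one in Section \ref{s:gen}.
\end{remk}

Our strategy comes from \cite{BLN}. Two involutions generate a dihedral group, so they are at distance at most $2$ in $\Gamma(G)$, and one tries to reach an involution from an arbitrary vertex in two steps. We write $\delta(x,y)$ for the distance in $\Gamma(G)$.

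\begin{theorem}\label{t:inv}
Let $G$ be an almost simple group with socle $S$ and let $x\in G^{\#}$. Then one of the following holds:
\begin{itemize}
\item[{\rm (i)}] $\delta(x,t)\leqs 2$ for some involution $t\in G$.
\item[{\rm (ii)}] $G={\rm M}_{23}$ and $|x|=23$.
\item[{\rm (iii)}] $S={\rm L}_2(q)$, where $q=p^f\equiv 3\pmod 4$ with $p$ prime and $f>1$, the index $|G:S|$ is odd, and $x$ is a $p$-element with $\la x\ra\cap S\neq 1$. Moreover, $p=3$ if $G=S$.
\end{itemize}
\end{theorem}

\begin{remk}
The corresponding statement for the soluble graph is \cite[Theorem 5]{BLN}. Its proof crosses a Borel subgroup, or a soluble subgroup of the normaliser of a torus, in a single step. Such steps are not available in $\Gamma(G)$, and the difficulty is greatest for outer automorphisms whose powers of prime order are inner (see Proposition \ref{p:outer}). In addition, distances in $\Gamma(G)$ are not preserved on passing to $G/R(G)$, so a different reduction is needed.
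\end{remk}

The paper is arranged as follows. Section \ref{s:prel} contains preliminary lemmas, and in Section \ref{s:red} we reduce Theorem \ref{t:main} to results on almost simple groups. These are proved in Sections \ref{s:spor}, \ref{s:alt} and \ref{s:lie}, none of which depends on Section \ref{s:red}. Theorem \ref{t:sharp} is proved in Section \ref{s:alt} and Corollary \ref{c:main} in Section \ref{s:gen}. Section \ref{s:op} lists some questions. We use the classification of finite simple groups and information from the Atlas \cite{Atlas}, but no machine computation.

\section{Preliminaries}\label{s:prel}

All groups are finite, apart from the algebraic groups in Section \ref{s:lie}. For a prime $r$, we write $x=x_rx_{r'}$ for the decomposition of an element into its $r$-part and $r'$-part.

\subsection{The normalising graph}

For $x,y\in G^{\#}$ we write $x\sim y$, and call $y$ a \emph{neighbour} of $x$, if $\delta(x,y)\leqs 1$. We say that $x$ is \emph{good} if $|N_G(\la x\ra)|$ is even. Nontrivial real elements are good, as are nontrivial elements with a centraliser of even order.

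\begin{lem}\label{l:basic}
Let $x,y\in G^{\#}$.
\begin{itemize}
\item[{\rm (i)}] If $x\sim y$, then $x^i\sim y^j$ whenever these powers are nontrivial. So the interior vertices of a path may be replaced by powers of prime order.
\item[{\rm (ii)}] Nontrivial powers of good elements are good.
\item[{\rm (iii)}] If $x$ has a good neighbour, then $\delta(x,t)\leqs 2$ for some involution $t$.
\item[{\rm (iv)}] If $x$ and $y$ are good, then $\delta(x,y)\leqs 4$. If both have good neighbours, then $\delta(x,y)\leqs 6$.
\end{itemize}
\end{lem}

\begin{proof}
Subgroups of a cyclic group are characteristic, which gives (i) and (ii). Part (iii) is clear. For (iv), note that distinct involutions $s$ and $t$ both normalise $\la st\ra$.
\end{proof}

Let $S$ be a non-abelian simple group, identified with ${\rm Inn}(S)$. We call $g\in\Aut(S)^{\#}$ \emph{remote} if $|g|$ is odd and $|N_S(\la h\ra)|$ is odd for all $h\in\la g\ra^{\#}$. In an almost simple group with socle $S$, an element with no good neighbour is remote.

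\subsection{Fixed points}

We will use the following known results.
\begin{itemize}
\item[(F1)] A group with a fixed-point-free automorphism of prime order is nilpotent \cite[Theorem 10.2.1]{Gor}.
\item[(F2)] A group with a fixed-point-free automorphism is soluble \cite{Row}.
\item[(F3)] In a Frobenius complement, the Sylow subgroups of odd order are cyclic, and so is each subgroup whose order is a product of two primes, equal or not \cite[Theorem 10.3.1]{Gor}.
\item[(F4)] Let $p,r,s$ be distinct primes, let $z$ of order $r$ act nontrivially on an abelian $s$-group $A$, and let $V$ be a faithful module for $A\la z\ra$ over $\mathbb{F}_p$. Then $z$ fixes a nonzero vector of $V$ \cite[(36.2)]{Asch}.
\end{itemize}

The argument for the next lemma appears in \cite[Section 5]{FP}.

\begin{lem}\label{l:noncyc}
Let $x\in G^{\#}$ and let $r$ be an odd prime. If $x_r$ lies in a non-cyclic $r$-subgroup $P$ of $C_G(x_{r'})$, then $N_G(\la x\ra)$ is not a Frobenius complement.
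\end{lem}

\begin{proof}
The group $M=N_P(\la x_r\ra)$ normalises $\la x\ra$. If $M$ were cyclic, then $\la x_r\ra$ would be characteristic in $M$, giving $N_P(M)=M$ and so $M=P$. Hence $M$ is non-cyclic and (F3) applies.
\end{proof}

\section{A reduction theorem}\label{s:red}

Here we prove Theorem \ref{t:main} for groups that are not almost simple, assuming Theorem \ref{t:inv} and Lemma \ref{l:diag}.

\begin{lem}\label{l:product}
If $G\neq 1$ is not almost simple and $R(G)=1$, then $\diam\Gamma(G)\leqs 6$.
\end{lem}

\begin{proof}
The socle of $G$ is a product $S_1\times\cdots\times S_m$ of non-abelian simple groups with $m\geqs 2$. Let $x,y\in G^{\#}$. By (F2), they centralise nontrivial elements $a$ and $b$ of the socle, respectively. Choose nontrivial coordinates $a_i\in S_i$ of $a$ and $b_j\in S_j$ of $b$. Then $x\sim a\sim a_i$ and $y\sim b\sim b_j$. If $i\neq j$ then $a_i\sim b_j$, and otherwise $a_i$ and $b_j$ have a common neighbour in another factor.
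\end{proof}

\begin{prop}\label{p:frob}
Suppose $R(H)=1$ and let $x\in H^{\#}$. If $N_H(\la x\ra)$ is a Frobenius complement, then $x$ has a good neighbour.
\end{prop}

\begin{proof}
Suppose $x$ has no good neighbour, so $|x|$ is odd. If $H$ is almost simple, then (ii) or (iii) of Theorem \ref{t:inv} holds, since a neighbour of an involution is good. In the first case $N_H(\la x\ra)=23{:}11$, contrary to (F3). In the second, the Sylow $p$-subgroups of $H$ are non-cyclic, contrary to Lemma \ref{l:noncyc}.

So the socle is a product $S_1\times\cdots\times S_m$ of simple groups with $m\geqs 2$. If $\la x\ra$ is intransitive on the factors, then (F2) gives a neighbour of $x$ in the product of the factors in one orbit. This neighbour centralises another factor, so it is good. Therefore $\la x\ra$ is transitive. Set $g=x^m$, which generates the stabiliser in $\la x\ra$ of each factor. An element of prime order that moves a factor centralises a diagonal copy of $S_1$, so it is good. Hence every element of prime order in $\la x\ra$ lies in $\la g\ra$.

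The group $\la g\ra$ acts faithfully on $S_1$, and we claim that $g$ is remote in $\Aut(S_1)$. Otherwise, some involution $u\in S_1$ conjugates some $h\in\la g\ra^{\#}$ to a power $h^{\lambda}$ in $\Aut(S_1)$. The involution $uu^x\cdots u^{x^{m-1}}$ has the same effect on every factor, so it conjugates $h$ to $h^{\lambda}$ in $H$. Then $h$ is good, a contradiction.

Let $r$ be a prime divisor of $m$ and let $z\in\la g\ra$ have order $r$. Suppose $z$ acts on $S_1$ as conjugation by $y\in S_1$. Then $g$ centralises $y$, and the $\la x\ra$-conjugates of $y$ form a basis of an elementary abelian group $Y$ of order $r^m$. The element $x_{r'}$ has at least $r$ orbits on this basis. So $C_Y(x_{r'})\la x_r\ra$ is a non-cyclic $r$-group, which contradicts Lemma \ref{l:noncyc}.

Thus $z$ induces an outer automorphism of $S_1$, for every choice of $r$. As $r$ is odd, $S_1$ is of Lie type. By Lemma \ref{l:diag}, $S_1={\rm L}_r^{\e}(q)$, so $r$ is unique and $m$ is a power of $r$. The same lemma gives $u\in S_1$ such that, in $\Aut(S_1)$, $u$ centralises $g_r$ and normalises $\la g\ra$, and $\la u,g\ra$ has a non-cyclic subgroup of odd prime power order. Now $\la x_r\ra$ is transitive on the factors and $x_r^m=g_r$, so
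\[
\hat u=uu^{x_r}\cdots u^{x_r^{m-1}}
\]
commutes with $x_r$. Hence $\la\hat u,g\ra$ centralises $x_r$, so it acts faithfully on $S_1$, where it induces $\la u,g\ra$. It follows that $\la\hat u,g\ra$ normalises $\la g,x_r\ra=\la x\ra$. This contradicts (F3).
\end{proof}

For groups with a nontrivial soluble radical, we combine paths through involutions with paths through an abelian normal subgroup. Paths of the second kind are used in \cite{MP,FP}, and Case 1 below adapts an argument from \cite[Section 5]{FP}.

\begin{thm}\label{t:rad}
If $G$ is insoluble and $R(G)\neq 1$, then $\diam\Gamma(G)\leqs 6$.
\end{thm}

\begin{proof}
Let $V$ be an abelian minimal normal subgroup of $G$, of exponent $p$ say. Set $C=C_G(V)$ and $H=G/C$, and use bars for images in $H$. Call $x\in G^{\#}$ \emph{near} if $\delta(x,v)\leqs 3$ for all $v\in V^{\#}$. We may assume that some element is not near.

Let $x$ be any such element. If a neighbour $w$ of $x$ centralises $c\in C^{\#}$, then $x\sim w\sim c\sim v$ for all $v\in V^{\#}$. So every neighbour of $x$ acts fixed-point-freely on $C$. In particular, $N_G(\la x\ra)$ is a Frobenius complement. Also, $C$ is nilpotent by (F1), so $H$ is insoluble. For each neighbour $w$ of $x$, Lemma \ref{l:basic}(i) shows that $C\la w\ra$ is a Frobenius group with kernel $C$. Hence $|w|$ is coprime to $|C|$, and by the Frattini argument the natural map gives an isomorphism
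\begin{equation}\label{e:iso}
N_G(\la w\ra)\cong N_H(\la\bar w\ra).
\end{equation}

\smallskip
\noindent\emph{Claim. If $\bar y\in H$ has prime order $s$ and $\bar x\sim\bar y$, then $x$ has a neighbour $w$ with $\la\bar w\ra=\la\bar y\ra$.}
\smallskip

If $\bar y$ normalises $\la\bar x\ra$, this follows from \eqref{e:iso}. Otherwise $x$ normalises the preimage $Y$ of $\la\bar y\ra$. If $s$ divides $|x|$, then $C$ is a normal Hall subgroup of the soluble group $Y\la x\ra$. So $x$ lies in a complement $K$ to $C$, and we let $w$ generate $K\cap Y$. If $s$ does not divide $|x|$, then $x$ acts coprimely on $Y$ and normalises a Sylow $s$-subgroup. Let $Q$ be minimal among the $x$-invariant $s$-subgroups of $Y$ that are not contained in $C$. By Maschke's theorem, the hyperplane $(Q\cap C)/\Phi(Q)$ has an $x$-invariant complement in $Q/\Phi(Q)$. Minimality now forces $Q$ to be cyclic, and we let $w$ generate $Q$. This proves the claim.

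\smallskip
\noindent\emph{Case 1. $H$ has a non-cyclic abelian minimal normal subgroup $A$.}
\smallskip

Here $A$ is an $s$-group with $s\neq p$, since $H$ acts faithfully and irreducibly on $V$. By (F3), we can fix $a\in A^{\#}$ and $v_0\in V^{\#}$ with $v_0^a=v_0$. It suffices to show that $\delta(x,v_0)\leqs 3$ for every $x$ that is not near.

Such an $x$ has a neighbour $z$ whose image centralises $A$. Indeed, if $x$ is an $s$-element, we apply the claim to a nontrivial element of $C_A(\bar x)$. Otherwise we take $z\in\la x\ra$ of prime order $r\neq s$ and apply (F4), noting that $r\neq p$ and $C_V(z)=1$. By \eqref{e:iso}, $a$ has a preimage $u\in N_G(\la z\ra)$, and then $x\sim z\sim u\sim v_0$.

\smallskip
\noindent\emph{Case 2. Either $R(H)=1$, or $H$ has a normal subgroup of prime order.}
\smallskip

Suppose $x$ is not near. Then $\bar x$ has a good neighbour in $H$. If $R(H)=1$, this follows from \eqref{e:iso} and Proposition \ref{p:frob}. Otherwise we take a generator of the normal subgroup, noting that $|H|$ is even. We may assume this neighbour has prime order, so the claim and \eqref{e:iso} show that $x$ has a good neighbour in $G$.

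Every involution of $G$ has an eigenvector in $V$, so it has a neighbour in $V^{\#}$. Hence every vertex, near or not, is within distance $3$ of some element of $V^{\#}$. This gives $\delta(x,y)\leqs 6$ if $x$ or $y$ is near. If neither is near, then Lemma \ref{l:basic}(iv) applies.
\end{proof}

\section{Sporadic groups}\label{s:spor}

In this section we count the Tits group ${}^2F_4(2)'$ as sporadic.

\begin{prop}\label{p:spor}
Let $G$ be almost simple with sporadic socle $S$. If $x\in G^{\#}$ has no good neighbour, then $G={\rm M}_{23}$ and $|x|=23$.
\end{prop}

\begin{proof}
Let $z\in S$ have prime order $r$, with $|N_S(\la z\ra)|$ odd. Then $z$ is non-real and $|C_S(z)|$ is odd. The character tables in \cite{Atlas} leave the following possibilities.
\[
\begin{array}{ll@{\qquad\quad}ll}\hline
r & S & r & S\\ \hline
7 & {\rm M}_{22} & 31 & {\rm O'N},\ {\rm Th},\ \mathbb{B}\\
11 & {\rm M}_{11},\ {\rm M}_{12},\ {\rm M}_{22},\ {\rm M}_{23},\ {\rm HS},\ {\rm McL} & 47 & \mathbb{B}\\
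19 & {\rm J}_3,\ {\rm HN} & 59 & \mathbb{M}\\
23 & {\rm M}_{23},\ {\rm M}_{24},\ {\rm Co}_1,\ {\rm Co}_2,\ {\rm Co}_3,\ {\rm Fi}_{23},\ {\rm Fi}_{24}' & 71 & \mathbb{M}\\ \hline
\end{array}
\]
In each case $C_S(z)=\la z\ra$ and $|N_S(\la z\ra)|=r(r-1)/2$.

Now $x$ is remote and $|G:S|\leqs 2$, so $x\in S$. Taking $z\in\la x\ra$, we see that $|x|=r$ with $(r,S)$ in the table. For each prime $s$ dividing $(r-1)/2$, the element $x$ has a neighbour of order $s$, so $(s,S)$ is also in the table. This only happens for $(r,S)=(23,{\rm M}_{23})$, and ${\rm Out}({\rm M}_{23})=1$.
\end{proof}

By Lemma \ref{l:basic}(iv), only ${\rm M}_{23}$ remains. We will show that any two elements of order $23$ either have a common neighbour or are both within distance $3$ of the same involution. The proof is a second moment estimate of the kind used by Gowers \cite{Gow}.

\begin{thm}\label{t:m23}
We have $\diam\Gamma({\rm M}_{23})\leqs 6$.
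\end{thm}

\begin{proof}
Let $G={\rm M}_{23}$ act on $\mathbb{F}_{23}$ as in \cite[Chapter 10]{CS}. It contains $x:i\mapsto i+1$, $a:i\mapsto 2i$ and
\[
b=(14,17,11,19,22)(20,10,7,5,21)(18,4,2,6,1)(8,16,13,9,12).
\]
Here $H=N_G(\la x\ra)=\la x,a\ra$ has order $253$, and $b$ normalises $\la a\ra$. The Golay code preserved by $G$ has $253$ heptads and $506$ octads, and $\{0,3,15,14,20,18,8\}$ is a heptad. The stabilisers $2^4{:}A_7$ and $A_8$ have order prime to $253$, so $H$ is regular on heptads and has two orbits on octads.

The fixed points of an involution form a heptad. The pointwise stabiliser $E_B\cong 2^4$ of a heptad $B$ is regular on the other $16$ points, and the octads disjoint from $B$ are the orbits there of the $15$ subgroups of index $2$ in $E_B$. So the set $I$ of involutions has size $3795$. Denoting irreducible characters by their degrees, the permutation characters on heptads, octads and $I$ are
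\begin{equation}\label{e:perm}
1+22+230,\qquad 1+22+230+253,\qquad 1+22+2\cdot 230+253+1035+2024.
\end{equation}
The first two are listed in \cite{Atlas}. The third follows from the character table, since elements of order $2,3,4,5,6,7,8,11,14,15,23$ commute with $99,15,7,0,3,1,1,0,1,0,0$ involutions, respectively.

\smallskip
\noindent\emph{Step 1. A large set of involutions close to $x$.}
\smallskip

The group $N_G(\la b\ra)=15{:}4$ contains five involutions, which invert $b$ and are permuted transitively by $\la b\ra$. Each has seven fixed points, so it fixes $0,3,15$ and reflects each $5$-cycle about one of its points. Their heptads are therefore the five heptads containing $\{0,3,15\}$. Hence the involutions are $t_1,\ldots,t_5$, where $t_k$ fixes the $k$th entry of each displayed cycle. The differences $\pm(i-j)$ over the eight transpositions $(i,j)$ of $t_k$ are as follows.
\[
\begin{array}{ll@{\qquad}ll}
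t_1: & 2,3,4,4,4,5,8,11 & t_4: & 1,1,3,8,9,9,10,11\\
t_2: & 3,3,3,5,5,7,7,10 & t_5: & 1,2,3,3,5,6,8,11\\
t_3: & 1,2,2,4,5,6,7,8 & &
\end{array}
\]
Conjugation by an element of $H$ multiplies such a multiset by a scalar. The multiplicities distinguish all pairs except $t_3$ and $t_5$. For this pair the scalar would be $\pm 3/2$, which sends $6$ to $\pm 9$, so it does not work. Thus the $t_k$ lie in distinct $H$-orbits.

Let $X$ be the union of these five orbits. Then $|X\cap E_B|=5$ for every heptad $B$, and $|X|=1265$. The paths $x\sim a\sim b\sim t_k$ and their $H$-conjugates give $\delta(x,t)\leqs 3$ for all $t\in X$. Every involution commutes with a member of $X$, so it is within distance $4$ of $x$. By Proposition \ref{p:spor}, we get $\delta(x,y)\leqs 6$ whenever $|y|\neq 23$. It now suffices to prove that for each $g\in G$, either $H\cap H^g\neq 1$ or $X\cap X^g\neq\emptyset$.

\smallskip
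\noindent\emph{Step 2. The variance of $|X\cap X^g|$.}
\smallskip

Let $v\in\mathbb{R}^I$ be the characteristic function of $X$. As $H$ is transitive on heptads, the constituents $22$ and $230$ have no nonzero $H$-fixed vectors. So \eqref{e:perm} gives $v=v_1+v_{253}+v_{1035}+v_{2024}$, where $v_d$ lies in the constituent of degree $d$. Set $\mu=\|v_1\|^2=1265/3$, so that $\|v-v_1\|^2=2\mu$, and write $\|v_{253}\|^2=2\mu\gamma$. The Schur orthogonality relations give
\begin{equation}\label{e:var}
\frac{1}{|G|}\sum_{g\in G}\bigl(|X\cap X^g|-\mu\bigr)^2=\sum_{d\neq 1}\frac{\|v_d\|^4}{d}\leqs 4\mu^2\left(\frac{\gamma^2}{253}+\frac{(1-\gamma)^2}{1035}\right).
\end{equation}

We claim that $\gamma\leqs 4/5$. Let $\eta$ be the function on octads taking the values $1$ and $-1$ on the two $H$-orbits. By \eqref{e:perm}, it spans the $H$-fixed space of the constituent $253$. For $t\in I$, let $f(t)$ be half the sum of $\eta(O)$ over the $t$-invariant octads $O$ disjoint from the heptad of $t$. This is the image of $\eta$ under a $G$-homomorphism. So if $f\neq 0$, then $v_{253}$ is the orthogonal projection of $v$ onto $\mathbb{R}f$.

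Fix a heptad $B$ and let $D$ range over the subgroups of index $2$ in $E_B$. Let $s(D)\in\{0,\pm1\}$ be the mean of $\eta$ on the two corresponding octads. Then $f(t)=\sum_{D\ni t}s(D)$ for $t\in E_B^{\#}$. We have $\sum_D s(D)=0$, because $253$ does not occur in the permutation character on heptads. Also $s\neq 0$. Otherwise, by the transitivity of $H$ on heptads, any two disjoint octads would have opposite signs. The disjointness graph on octads, which is connected by primitivity, would then be bipartite, and $G$ would have a subgroup of index $2$.

So $s$ takes each of the values $1$ and $-1$ exactly $j$ times, where $1\leqs j\leqs 7$. Each $D$ contains $7$ involutions and any two share $3$, so $\sum_{t\in E_B^{\#}}f(t)^2=8j$. Put $m_D=|X\cap D|$ and $\Delta=\sum_D s(D)m_D$. Since $v$ and $f$ are $H$-invariant,
\[
\gamma=\frac{253\Delta^2}{8j\cdot 2\mu}=\frac{3\Delta^2}{80j}.
\]
Double counting gives $\sum m_D=35$ and $\sum m_D(m_D-1)=60$. Hence the non-negative integers $c_D=(m_D-2)(m_D-3)/2$ have sum $5$. For $0\leqs m_D\leqs 5$, the integer $e_D=|m_D-5/2|-1/2$ satisfies $e_D\leqs c_D$ and $e_D\leqs(c_D+1)/2$. Therefore
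\[
|\Delta|=\Bigl|\sum_D s(D)(m_D-5/2)\Bigr|\leqs j+\sum_{s(D)\neq 0}e_D\leqs\min\{j+5,\,2j+2\}.
\]
For each $j\in\{1,\ldots,7\}$ this gives $\gamma\leqs 4/5$, as claimed.

The right hand side of \eqref{e:var} is convex in $\gamma$, and it is less than $\mu^2/90$ at $\gamma=0$ and $\gamma=4/5$. So fewer than $|G|/90$ elements $g$ satisfy $X\cap X^g=\emptyset$.

\smallskip
\noindent\emph{Step 3. Conclusion.}
\smallskip

Suppose $H\cap H^g=1$ and $X\cap X^g=\emptyset$. If $g^{-1}=hgh'$ with $h,h'\in H$, then $t=h'g$ satisfies $t^2\in H\cap H^t=1$. So $t$ commutes with a member of $X$, which then lies in $X\cap X^t=X\cap X^g$, a contradiction. Hence $HgH\neq Hg^{-1}H$. Every $k$ in these two double cosets satisfies $X\cap X^k=\emptyset$. There are $2\cdot 253^2=128018$ such elements, whereas $|G|/90=113344$. This contradicts Step 2.
\end{proof}

\section{Symmetric and alternating groups}\label{s:alt}

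\begin{prop}\label{p:alt}
Let $G$ be almost simple with socle $A_n$. Then every element of $G^{\#}$ has a good neighbour, so $\diam\Gamma(G)\leqs 6$.
\end{prop}

\begin{proof}
Let $z\in A_n$ have prime order $r$, with $|N_{A_n}(\la z\ra)|$ odd. Then $r$ is odd, and $4$ does not divide $|N_{S_n}(\la z\ra)|=(r-1)|C_{S_n}(z)|$. So $|C_{S_n}(z)|$ is odd, which means that $z$ is an $r$-cycle and $r\geqs n-1$.

Now suppose $x\in G^{\#}$ has no good neighbour. Since ${\rm Out}(A_n)$ is a $2$-group, $x\in A_n$. An element $z\in\la x\ra$ of prime order is as above, so $r\geqs 5$ and $\la x\ra=\la z\ra$. Then $x$ has a neighbour of prime order dividing $(r-1)/2$. This prime is less than $n-1$, so the neighbour is good, a contradiction.
\end{proof}

For the lower bound we use the groups that provide large diameters in \cite[Theorem 4]{BLN}. As there, the point is that a cycle of full length has a small neighbourhood.

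\begin{proof}[Proof of Theorem \ref{t:sharp}]
Set $q=2p+1$ and $G=A_q$. Let $x$ be a $q$-cycle and let $X$ be the set of elements of prime order within distance $2$ of $x$. If $g\in S_q$ and $\delta(x,x^g)\leqs 5$, then Lemma \ref{l:basic}(i) gives $b,c\in X$ with $b\sim c^g$. We show that this fails for some $g$.

The neighbours of $x$ of prime order lie in $N_G(\la x\ra)=q{:}p$. So each $b\in X$ is a neighbour of a generator $a$ of one of the $q$ subgroups of order $p$ in this group, and $a$ has cycle type $(p,p,1)$. Put $N=N_{S_q}(\la a\ra)$, which has order $2p^2(p-1)$. Either $b\in N$, or $a$ normalises $\la b\ra$ and acts nontrivially on it. In the latter case $|b|\equiv 1\pmod p$, so $b$ is a $q$-cycle. The subgroups of order $p$ in ${\rm AGL}_1(q)$ are conjugate, so $N$ is transitive on the subgroups of order $q$ normalised by $a$. Hence $|X|\leqs q^2|N|<q^5$.

An element of $N$ that fixes two points in one cycle of $a$ centralises $a$. It follows that each element of $X$ is either a $p$-cycle or has at most $3$ fixed points. In both cases it has at most $p+2$ cycles, counting fixed points.

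Fix $b,c\in X$ and let $\pi$ be the probability that $b\sim c^g$, where $g\in S_q$ is uniformly random. We claim that $\pi\leqs q^22^{-p}$.

Suppose first that $b$ or $c$ is a $p$-cycle, say $b$. As ${\rm AGL}_1(q)$ contains no $p$-cycle, $b$ centralises every subgroup of prime order that it normalises. So if $b\sim c^g$, then $c^g$ stabilises the support of $b$. Since $c$ stabilises at most $2^{p+2}$ subsets,
\[
\pi\leqs 2^{p+2}\binom{q}{p}^{-1}\leqs(q+1)2^{1-p}\leqs q^22^{-p}.
\]

Now suppose $b$ and $c$ have at most $3$ fixed points, and put $M=6q^{1+q/3}$. Let $y\in\{b,c\}$. If $|y|$ is odd, then $|C_{S_q}(y)|\leqs 6q^{q/3}$ and $|N_{S_q}(\la y\ra)|\leqs M$. If $|y|=2$, then $C_{S_q}(y)$ embeds in $(C_2\wr S_p)\times S_3$. Since $S_p$ has at most $2^pp^{p/2}$ elements of order at most $2$, this centraliser contains at most $6\cdot 4^pp^{p/2}\leqs M$ involutions. In both cases $|y^{S_q}|\geqs p!$. If $b\sim c^g$, then either they are commuting involutions, or one of them generates a group of odd order normalised by the other. Using $p!\geqs(p/e)^p$ and $p>1000$, we get
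\[
\pi\leqs\frac{2M}{p!}\leqs 12q^{4/3}\left(\frac{eq^{2/3}}{p}\right)^p\leqs q^22^{-p}.
\]

So the probability that $\delta(x,x^g)\leqs 5$ is at most $q^{12}2^{-p}<1$. With Proposition \ref{p:alt}, this gives $\diam\Gamma(G)=6$. Finally, $1013$ and $2027$ are both prime.
\end{proof}

\section{Groups of Lie type}\label{s:lie}

Let $S$ be a simple group of Lie type over $\mathbb{F}_q$ other than the Tits group, where $q=p^f$ with $p$ prime. Fix a description $S=O^{p'}(\bar S^F)$, where $\bar S$ is a simple algebraic group of adjoint type and $F$ is a Steinberg endomorphism. Let $\wS=\bar S^F$ be the group of inner-diagonal automorphisms of $S$ and let $W$ be the Weyl group of $\bar S$. We use the following standard facts (see \cite[Chapters 2 and 4]{GLS} and \cite[Chapters 24 and 25]{MT}).
\begin{itemize}
\item[(L1)] If $\bar T$ is an $F$-stable maximal torus, then $\wS=S\bar T^F$, and $N_S(\bar T)$ maps onto the group of $F$-fixed points of $W=N_{\bar S}(\bar T)/\bar T$. Each prime divisor of $|\wS:S|$ divides $|W|$ and differs from $p$.
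\item[(L2)] If $z\in\Aut(S)\setminus\wS$ has odd prime order, then $|C_S(z)|$ is even.
\item[(L3)] If $z\in\wS$ is semisimple and not regular, then $|C_S(z)|$ is even.
\end{itemize}
In (L2), $z$ is a field automorphism or a triality graph or graph-field automorphism. In both (L2) and (L3), $C_S(z)$ contains a possibly soluble group of Lie type in characteristic $p$, and all such groups have even order. These facts, and the parity of centralisers in $W$, are also the basis of the analysis in \cite[Section 6]{BLN}.

\subsection{Remote automorphisms}

\begin{lem}\label{l:real}
Let $m$ be odd and let $Q$ be a power of $p$. If $y\in{\rm SL}_m^{\e}(Q)$ is conjugate to $y^{-1}$ in ${\rm GL}_m(\overline{\mathbb{F}}_p)$, then $y$ is real in ${\rm SL}_m^{\e}(Q)$.
\end{lem}

\begin{proof}
Centralisers in ${\rm GL}_m$ are connected, so by the Lang--Steinberg theorem $y$ is inverted by some $h\in{\rm GL}_m^{\e}(Q)$. It is then inverted by $(\det h)^{-1}h^m\in{\rm SL}_m^{\e}(Q)$.
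\end{proof}

\begin{lem}\label{l:remote}
Let $g\in\Aut(S)$ be remote. Then one of the following holds:
\begin{itemize}
\item[{\rm (i)}] $p$ is odd, $g$ is a $p$-element and $\la g\ra\cap S\neq 1$.
\item[{\rm (ii)}] Every element of prime order in $\la g\ra$ is a regular semisimple element of $\wS$, and $S$ is ${\rm L}_n^{\e}(q)$ with $n\geqs 3$, ${\rm P\Omega}_{2n}^{\e}(q)$ with $n\geqs 5$ odd, or $E_6^{\e}(q)$.
\end{itemize}
In case {\rm (ii)}, suppose $z\in\la g\ra$ has prime order $r$ dividing $|W|$. Then $S={\rm L}_r^{\e}(q)$, $r$ divides $q-\e$, $z\notin S$, and $(C_{\bar S}(z)^{\circ})^F$ is a Singer torus, which is cyclic of order $(q^r-\e)/(q-\e)$.
\end{lem}

\begin{proof}
By (L2) and (L3), each element of prime order in $\la g\ra$ lies in $\wS$ and is either unipotent or regular semisimple. A regular semisimple element commutes with no nontrivial unipotent element, so (i) holds if $p$ divides $|g|$. Assume it does not. If $-1\in W$, then by (L1) every semisimple element of $\wS$ is inverted by an element of $S$, which is impossible as $g$ is remote. This leaves the groups in (ii).

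Now let $z$ and $r$ be as in the last assertion. A regular semisimple element of an adjoint group has order at least the Coxeter number, which is $n$, $2n-2$ or $12$ in the three cases. The prime divisors of $|W|$ are at most $n$, $n$ or $5$, respectively. So $S={\rm L}_r^{\e}(q)$.

A preimage $\hat z\in{\rm GL}_r^{\e}(q)$ has distinct eigenvalues whose ratios are $r$th roots of unity, so its characteristic polynomial is $X^r-\det\hat z$. If $z\in S$, we can take $\det\hat z=1$, and then $z$ is real in $S$ by Lemma \ref{l:real}. Hence $z\notin S$. So $r$ divides $q-\e$, and $\det\hat z$ is not an $r$th power in the field of definition of the natural module. The polynomial is therefore irreducible, and the result follows.
\end{proof}

The next result is the main new step for groups of Lie type. It shows that in case (ii), if $g\notin\wS$ then $\la g\ra$ is normalised by a field automorphism of prime order, although it contains none.

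\begin{prop}\label{p:outer}
Suppose $g$ satisfies Lemma \ref{l:remote}{\rm (ii)} and $g\notin\wS$. Then there is a prime $\ell$ not dividing $|W|$ and an $\ell$-element $t\in S$ with the following properties:
\begin{itemize}
\item[{\rm (i)}] $t$ centralises $g_{\ell'}$ and normalises $\la g_{\ell}\ra$.
\item[{\rm (ii)}] The $\ell$-group $\la t,g_{\ell}\ra$ is non-cyclic and contains an element of order $\ell$ outside $\wS$.
\end{itemize}
\end{prop}

\begin{proof}
Let $e$ be the order of $g$ modulo $\wS$, let $\ell$ be a prime divisor of $e$ and let $z\in\la g\ra$ have order $\ell$. Since $z\in\wS$ and $g_{\ell}\notin\wS$, we have $z\in\la g_{\ell}^{\ell}\ra$.

Suppose $\ell$ divides $|W|$. By Lemma \ref{l:remote}, $\wS/S$ has order $\ell$ and is generated by the image of $z$. A Sylow $\ell$-subgroup of ${\rm Out}(S)$ is the direct product of $\wS/S$ and a cyclic group, so the image of $z$ is not an $\ell$th power in it. This is a contradiction, so $\ell$ does not divide $|W|$.

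Since $e$ is odd, $g$ is a field automorphism modulo $\wS$. So $q=q_0^e$ and, after replacing $g$ by another generator of $\la g\ra$, we may assume that $g$ is the restriction to $\wS$ of a Steinberg endomorphism $F_1$ such that $F_1^e$ is the composite of $F$ with conjugation by $g^e\in\wS$. The torus $\bar T=C_{\bar S}(z)^{\circ}$ is $F_1$-stable. It contains the semisimple element $g^e$, because $z$ is a regular power of $g^e$. Hence $F_1^e=F$ on $\bar T$. On the character group of $\bar T$, the map $F_1$ acts as $\pm q_0w$ for some $w\in W$. So there is an integer $k$ prime to $\ell$ such that $F_1^k$ acts on $\bar T$ as the $q_0^k$th power map.

Write $\la g_{\ell}\ra\cap\wS=\la y\ra$ and $|y|=\ell^a$, so that $a\geqs 1$ and $y\in\bar T$. Consider the homocyclic group
\[
A=\{u\in\bar T\,:\,u^{\ell^{a+1}}=1\}.
\]
Let $\alpha$ and $\beta$ be the $\ell'$-part and the $\ell$-part of the automorphism of $A$ induced by $F_1$. Both fix $y$. Since $\beta^k$ is a power map and $k$ is prime to $\ell$, we have $\beta(u)=u^{\lambda}$ for all $u\in A$, for some integer $\lambda$. Moreover $\lambda\equiv 1\pmod{\ell^a}$, as $\beta$ fixes $y$.

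Now $y$ is an $\ell$th power in $A=C_A(\alpha)\times[A,\alpha]$, so $y=t^{\ell}$ for some $t\in C_A(\alpha)$. Then $F_1(t)=t^{\lambda}$. As $\ell$ divides $e$, we have $\lambda^e\equiv 1\pmod{\ell^{a+1}}$ and so $F(t)=t$. By (L1), $t\in S$.

Thus $g$ normalises $\la t\ra$ and induces an automorphism of order dividing $\ell$. In particular, $g_{\ell'}$ centralises $t$. The subgroup $\la g_{\ell}\ra$ has index $\ell$ in the $\ell$-group $P=\la t\ra\la g_{\ell}\ra$, so it is normal, and (i) follows. Neither of $\la t\ra$ and $\la g_{\ell}\ra$ contains the other, so $P$ is non-cyclic. As $\ell$ is odd, $P$ has more than one subgroup of order $\ell$. Only one of them lies in $P\cap\wS=\la t\ra$, which proves (ii).
\end{proof}

We can now supply the lemma used in Section \ref{s:red}.

\begin{lem}\label{l:diag}
Let $g\in\Aut(S)$ be remote and suppose $z\in\la g\ra\setminus S$ has prime order $r$. Then $S={\rm L}_r^{\e}(q)$. Moreover, there is an element $u\in S$, centralising $g_r$ and normalising $\la g\ra$, such that $\la u,g\ra$ has a non-cyclic subgroup of odd prime power order.
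\end{lem}

\begin{proof}
We are in case (ii) of Lemma \ref{l:remote}, and $r$ divides $|W|$ by (L1). So $S={\rm L}_r^{\e}(q)$. If $g\notin\wS$, take $u=t$ in Proposition \ref{p:outer}, noting that $\ell\neq r$.

Otherwise $g$ lies in the Singer torus $T$ containing $z$. The $r$-part of $|T|$ is $r$, so $\la g_r\ra=\la z\ra$. By (L1), there is an element $u\in S$ of order $r$ normalising $T$. It normalises $\la g\ra$ and centralises $z$, and $\la u,z\ra\cong C_r\times C_r$ because $z\notin S$.
\end{proof}

\subsection{The distance to an involution}

Together with Propositions \ref{p:spor} and \ref{p:alt}, the following result proves Theorem \ref{t:inv}.

\begin{thm}\label{t:lie}
Let $G$ be almost simple with socle $S$. If $x\in G^{\#}$ has no good neighbour, then part {\rm (iii)} of Theorem \ref{t:inv} holds.
\end{thm}

\begin{proof}
The element $x$ is remote, so Lemma \ref{l:remote} applies.

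\smallskip
\noindent\emph{Case 1. Lemma \ref{l:remote}{\rm (ii)} holds.}
\smallskip

If $x\notin\wS$, then Proposition \ref{p:outer} gives an element of $N_G(\la x\ra)\setminus\wS$ of odd prime order, which is good by (L2). So $x\in\wS$, and $x$ lies in a unique maximal torus $\bar T$. Suppose $\bar T^F\cap G$ is non-cyclic. A root has cyclic image on this group, so its kernel contains a nontrivial element. This element commutes with $x$ and is good by (L3), a contradiction. So $\bar T^F\cap G$ is cyclic, and $N_S(\bar T)$ normalises $\la x\ra$. We obtain a contradiction by finding a good element in $N_S(\bar T)$.

Let $F$ act on the character group of $\bar T$ as $\e qw$, where $w\in W$. If $|C_W(w)|$ is even, then $N_S(\bar T)$ contains an involution by (L1). So we may assume $|C_W(w)|$ is odd. In particular, $w$ is nontrivial and has odd order.

If $S$ is classical, then $w$, viewed as a permutation or a signed permutation, has a positive cycle of odd length $m\geqs 3$. So $w$ acts as a Coxeter element on a subsystem $\Sigma$ of type $A_{m-1}$. Here we set $Q=q$. If $S=E_6^{\e}(q)$, then $w$ has order $9$, since all other elements of $W\cong{\rm U}_4(2).2$ have centralisers of even order \cite{Atlas}. A Sylow $3$-subgroup $C_3\wr C_3$ of $W$ stabilises a subsystem of type $3A_2$. So $w$ cyclically permutes the components of such a subsystem $\Sigma$, and $w^3$ acts on each as a Coxeter element. Here we set $m=3$ and $Q=q^3$.

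Let $\bar M$ be the $F$-stable semisimple subgroup generated by the root subgroups of $\Sigma$. The group of $F$-fixed points of its simply connected cover is ${\rm SL}_m^{\e}(Q)$. This group maps into $S$ with central kernel, and $\bar T\cap\bar M$ corresponds to a Coxeter torus. We can realise ${\rm SL}_m^{\e}(Q)$ as the fixed points in ${\rm SL}_m$ of the standard Steinberg endomorphism twisted by the permutation matrix $\sigma$ of an $m$-cycle, with the diagonal torus as the Coxeter torus. Then $\sigma$ lies in ${\rm SL}_m^{\e}(Q)$ and normalises this torus, and $\sigma$ is real by Lemma \ref{l:real}. Its image in $S$ is a nontrivial real element. Since $\bar T$ is the product of $\bar T\cap\bar M$ and a torus centralising $\bar M$, this image normalises $\bar T$, as required.

\smallskip
\noindent\emph{Case 2. Lemma \ref{l:remote}{\rm (i)} holds.}
\smallskip

Here $x$ normalises a Sylow $p$-subgroup $U$ of $S$. Having odd order, it normalises the long root subgroup $Z\leqs Z(U)$, where we take $Z=Z(U)$ if $S={}^2G_2(q)$ (see \cite[Theorem 3.3.1]{GLS}). So $x$ centralises some $u\in Z^{\#}$, and $u$ is not good. If $S={}^2G_2(q)$, then $u$ is real \cite{Ward}. In every other case except $S={\rm L}_2(q)$, the element $u$ lies in a fundamental subgroup ${\rm SL}_2(q)$ of $S$ \cite[Section 3.2]{GLS} and commutes with its central involution.

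Hence $S={\rm L}_2(q)$. As $u$ is not real in $G$, we have $q\equiv 3\pmod 4$ and ${\rm PGL}_2(q)\not\leqs G$. So $f$ is odd, $|G:S|$ is odd, and $G$ is generated by $S$ and field automorphisms. If $G\neq S$ then $f>1$. Finally, suppose $G=S$. If $p>3$, then $\la x\ra$ is normalised by a conjugate of the image of ${\rm diag}(\lambda,\lambda^{-1})$, where $\lambda\in\mathbb{F}_p\setminus\{0,\pm1\}$. This element is nontrivial and real, a contradiction. So $p=3$, and $f>1$ since $S$ is simple.
\end{proof}

\subsection{Two-dimensional linear groups}

By Lemma \ref{l:basic}(iv) and Theorem \ref{t:lie}, the next result completes the proof of Theorem \ref{t:main}.

\begin{prop}\label{p:psl2}
Let $G$ be almost simple with socle $S={\rm L}_2(q)$, where $q\equiv 3\pmod 4$ and $|G:S|$ is odd.
\begin{itemize}
\item[{\rm (i)}] If $G\neq S$, then $\diam\Gamma(G)\leqs 6$.
\item[{\rm (ii)}] If $G=S$ and $p=3$, then the components of $\Gamma(G)$ are as in Theorem \ref{t:main}{\rm (ii)}.
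\end{itemize}
\end{prop}

\begin{proof}
For (i), let $G$ act on the projective line. The stabiliser $S_{a,b}$ of two points is cyclic of order $(q-1)/2$. Suppose $x\in G^{\#}$ has no good neighbour. By Theorem \ref{t:lie}, there is an element $z\in\la x\ra\cap S$ of order $p$. Let $a$ be its fixed point. We claim that
\begin{equation}\label{e:torus}
\delta(x,d)\leqs 3\quad\text{for all } b\neq a \text{ and all } d\in S_{a,b}^{\#}.
\end{equation}
After conjugating, we may assume $a=\infty$ and $z$ is the translation by $\pm 1$. A nontrivial standard field automorphism $\varphi\in G$ centralises $z$ and normalises $S_{\infty,0}$. If $u$ is the translation by $b$, then $x\sim z\sim\varphi^u\sim d$, which proves \eqref{e:torus}.

Every involution of $G$ lies in $S$ and has no fixed point. So it interchanges $a$ with some point $b$ and normalises $S_{a,b}$. Thus all involutions are within distance $4$ of $x$, and $\delta(x,y)\leqs 6$ whenever $y$ has a good neighbour. If $y$ has none, let $a'$ be the point associated with $y$. Applying \eqref{e:torus} to $x$ and $y$, with a two-point stabiliser that fixes both $a$ and $a'$, we again get $\delta(x,y)\leqs 6$. The remaining pairs are covered by Lemma \ref{l:basic}(iv).

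For (ii), let $U$ be a Sylow $3$-subgroup. Since $-1$ is not a square in $\mathbb{F}_q$, we have $N_G(\la u\ra)=U$ for all $u\in U^{\#}$. Every nontrivial element that is not a $3$-element is semisimple and real, and the normaliser of the subgroup it generates is dihedral of order $q\pm 1$, which is prime to $3$. Hence $U^{\#}$ is a component, and it is complete. By Lemma \ref{l:basic}(iv), the nontrivial semisimple elements form a single component of diameter at most $4$.
\end{proof}

\section{Some related graphs}\label{s:gen}

The \emph{metacyclic graph} and the \emph{supersoluble graph} of $G$ join two elements when they generate a metacyclic or a supersoluble subgroup, respectively. Here we take $G^{\#}$ as the vertex set of both. The following result covers these two graphs and everything in between.

\begin{thm}\label{t:between}
Let $G$ be a nontrivial finite group. Let $\Lambda$ be a graph on $G^{\#}$ that contains $\Gamma(G)$, and in which adjacent vertices generate a supersoluble subgroup. Then $\Lambda$ has the same components as $\Gamma(G)$, and each has diameter at most $6$. In particular, $\Lambda$ is disconnected if and only if $G$ is as in {\rm (i)} or {\rm (ii)} of Corollary \ref{c:main}.
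\end{thm}

\begin{proof}
If $x$ and $y$ are adjacent in $\Lambda$, then $\la x,y\ra$ has a normal subgroup $\la z\ra$ of prime order, and $x\sim z\sim y$ in $\Gamma(G)$. So the components coincide. Now apply \cite[Theorem 1]{FP} if $G$ is soluble, and Theorem \ref{t:main} if it is not.
\end{proof}

A group that is the product of two cyclic subgroups is supersoluble, by a theorem of Huppert \cite{Hup}. So we may take $\Lambda=\Psi(G)$, and Corollary \ref{c:main} follows.

\section{Some related problems}\label{s:op}

Theorem \ref{t:sharp} gives infinitely many examples only if there are infinitely many Sophie Germain primes. An unconditional construction would be of interest.

\begin{prob}
Are there infinitely many finite simple groups $G$ with $\diam\Gamma(G)=6$?
\end{prob}

The proof of Theorem \ref{t:sharp} uses Lemma \ref{l:basic}(i), and we have no analogue of this for the permuting graph. So for $\Psi(G)$, the sharpness of Corollary \ref{c:main} rests on the soluble example in \cite{FP}.

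\begin{prob}
What is the largest diameter of a connected permuting graph of a finite insoluble group?
\end{prob}

Finally, our paths use the relation of normalising in both directions. They therefore do not apply to the directed graph of \cite{DGM}, whose strong connectivity is determined there for soluble groups with trivial centre.

\begin{prob}
For which insoluble groups with trivial centre is the directed normalising graph on $G^{\#}$ strongly connected?
\end{prob}

\end{document}
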